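\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\bf N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Asymptotic expansions of arbitrary order for a nonlinear\\ integral equation with a generalized heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the integral form of $\partial_tu+a(D)u=F(u)$, where $a$ is a homogeneous symbol of degree $d$, with data in $L^\infty\cap L^1(\R^N,(1+|x|)^Kdx)$. We show that the expansions of Ishige, Kawakami and Kobayashi extend to every $K\ge0$, however slowly the kernel decays. For a power nonlinearity with $p>1+d/N$ we expand the solution into self-similar profiles, multiplied by powers of $t$ and $\log t$, with error $o(t^{-K/d})$. This covers, for all such $p$ and all $K$, the positive solutions of the heat and fractional heat equations that decay like the kernel. Three counterexamples show that the hypotheses of this expansion cannot be omitted.
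\end{abstract}

\section{Introduction}
Let $N\ge1$. We consider the integral equation
\begin{equation}\label{eq}
u(t)=S(t)\varphi+\int_0^tS(t-s)F(u(s))\,ds,\qquad S(t)\varphi:=G(\cdot,t)*\varphi,
\end{equation}
where $F(u)=F(x,t,u)$ is real valued and the kernel satisfies the following condition.
\begin{itemize}
\item[({\bf G})] $\widehat G(\xi,t)=e^{-ta(\xi)}$, where $a\in C^\infty(\R^N\setminus\{0\})$ is positively homogeneous of degree $d>0$, $\operatorname{Re}a>0$ and $a(-\xi)=\overline{a(\xi)}$.
\end{itemize}
The symbols $|\xi|^2$, $|\xi|^\theta$ $(0<\theta<2)$ and $|\xi|^{2m}$ give the semilinear heat equation and its fractional and higher order versions. Our subject is the large time behavior of the solutions that decay like the kernel,
\begin{equation}\label{decay}
\sup_{t>0}\,(1+t)^{N/d}\|u(t)\|_\infty<\infty .
\end{equation}

Ishige, Kawakami and Kobayashi \cite{IKK}, building on \cite{IK12}, approximated such solutions with error $o(t^{-K/d})$ when $\varphi$ has $K$ moments. They assumed $K<L$, where $G(x,1)=O(|x|^{-N-L})$. Unless $a$ is a polynomial, this forces $K<d$. For $a=|\xi|^\theta$ the restriction was removed from the linear theory by Ishige, Kawakami and Michihisa \cite{IKM} and by Ishige and Kawakami \cite{IK22}. For $|F(u)|=|u|^p$, however, the method of \cite{IK22} needs $K$ moments of $F(u(t))$, together with a weighted $L^\infty$ bound on $\varphi$. For positive solutions these moments exist only if $K<p(N+\theta)-N$.

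The approximations in these papers have coefficients that depend on time through the solution itself. Kusaba and Ozawa \cite{KO1,KO2} obtained self-similar profiles with constant coefficients for $d=2$, up to any integer order less than $N(p-1)-2$; see also \cite{IK22}. This is the range in which all profiles are derivatives of the kernel. A different route to expansions, through invariant manifolds in similarity variables, is due to Wayne \cite{W}; see also \cite{EW,GW}.

In this paper we remove the upper bound on $K$ for all kernels satisfying ({\bf G}), in the nonlinear problem as well as in the linear one. We then obtain expansions into self-similar profiles to every order, and we show that some hypotheses are needed for them.

We introduce some notation. Let $\N_0:=\N\cup\{0\}$, let $[k]$ be the integer part of $k$, and put $\jp x:=1+|x|$ and $G_1:=G(\cdot,1)$. The space $L^1_k$ has the norm $|||f|||_k:=\int\jp x^k|f|\,dx$, and $M_\alpha(f):=\int x^\alpha f\,dx$. As in \cite{IK22} and \cite{IKK}, respectively, put
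\begin{gather*}
g_{\alpha,m}(x,t):=\frac{(-1)^{|\alpha|+m}}{\alpha!\,m!}(\partial_t^m\partial_x^\alpha G)(x,t+1),\\
E_{K,q}[f](t):=(1+t)^{\frac Kd}\big[t^{\frac Nd(1-\frac1q)}\|f(t)\|_q+\|f(t)\|_1\big]+|||f(t)|||_K .
\end{gather*}
Given $q\in[1,\infty]$ and $\ell\in[0,K]$, we measure errors by
\[
\cN_t(h):=t^{\frac Nd(1-\frac1q)}\|h\|_q+(1+t)^{-\frac\ell d}|||h|||_\ell .
\]
Condition ({\bf G}) is assumed throughout. The first theorem extends \cite[Theorems 1.1 and 1.2]{IKK} to all $K$.

\begin{theorem}\label{T1}
Let $K\ge0$, $q\in[1,\infty]$, $\ell\in[0,K]$ and $j\in\N_0$.

{\rm(i)} For $\varphi\in L^1_K$, put $w(t):=S(t)\varphi-\sum_{|\alpha|+md\le K}M_\alpha(\varphi)g_{\alpha,m}(t)$. Then
\[
t^{j/d}\cN_t(\nabla^jw(t))\le C(1+t)^{-K/d}|||\varphi|||_K,\qquad t>0,
\]
and the left-hand side is $o(t^{-K/d})$ as $t\to\infty$.

{\rm(ii)} Let $j<d$, let $E_{K,q}[f]$ be bounded on bounded intervals, and put
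\[
R(t):=\int_0^tS(t-s)f(s)\,ds-\sum_{|\alpha|+md\le K}\Big[\int_0^t(1+s)^mM_\alpha(f(s))\,ds\Big]g_{\alpha,m}(t).
\]
There is a constant $C$ such that, for every $t_0>0$,
\[
\cN_t(\nabla^jR(t))\le o(t^{-\frac{K+j}d})+Ct^{-\frac Kd}\int_{t_0}^t(t-s)^{-\frac jd}E_{K,q}[f](s)\,ds\qquad\text{as }t\to\infty .
\]
\end{theorem}

The second theorem reaches the error $o(t^{-K/d})$ of \cite[Theorem 5.1]{IKK} for all $K$. The nonlinear term need not have $K$ moments.

\begin{theorem}\label{T2}
Let $p>1$, $A\in\R$ and $\sigma:=N(p-1)-d(1+A)>0$. Assume $F(x,t,0)=0$ and
\[
|F(x,t,u_1)-F(x,t,u_2)|\le C(1+t)^A\max\{|u_1|,|u_2|\}^{p-1}|u_1-u_2| .
\]
Let $K\ge0$, $\varphi\in L^1_K\cap L^\infty$, and let $u$ satisfy \eqref{eq} and \eqref{decay}. There are numbers $k_1\le k_2\le\dots\le K$ and $n_0$, depending only on $N,d,p,A,K$, such that $U_0:=0$ and
\begin{align*}
U_n(t):={}&\sum_{|\alpha|+md\le k_n}\Big[M_\alpha(\varphi)+\int_0^t(1+s)^mM_\alpha\big(F(u(s))-F(U_{n-1}(s))\big)\,ds\Big]g_{\alpha,m}(t)\\
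&+\int_0^tS(t-s)F(U_{n-1}(s))\,ds
\end{align*}
are well defined, and $\cN_t(u(t)-U_n(t))=o(t^{-K/d})$ for all $n\ge n_0$, $q\in[1,\infty]$ and $\ell\in[0,K]$.
\end{theorem}

To state the main result, let
\begin{equation}\label{power}
F(u)=\lambda|u|^{p-1}u\quad\text{or}\quad F(u)=\lambda|u|^p,\qquad \lambda\ne0,\qquad \sigma:=N(p-1)-d>0 .
\end{equation}
The mass $M(t):=\int u(x,t)\,dx$ then has a limit $M_*$ as $t\to\infty$. Put
\[
\omega:=(p-1)(N+d),\qquad K_*:=d+\omega=p(N+d)-N .
\]
Let $\Gamma:=\emptyset$ if $a$ is a polynomial, and $\Gamma:=d+\N_0+d\N_0+\omega\N_0$ otherwise. Let $\Lambda$ be the set of finite sums of elements of $\{0,1,\sigma\}\cup\Gamma$.

\begin{theorem}\label{T3}
Assume \eqref{power}. Let $K\ge0$, $\varphi\in L^1_K\cap L^\infty$, and let $u$ satisfy \eqref{eq} and \eqref{decay}. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $p\in\N$ and $F(u)=\lambda u^p$;
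\item[\rm(b)] $G$ is the heat kernel and $M_*\ne0$;
\item[\rm(c)] $\inf_x\jp x^{N+d}G_1(x)>0$, and either
\[
{\rm(c1)}\ \ \inf_{t>0}\frac1t\Big|\int_0^tM(s)\,ds\Big|>0\qquad\text{or}\qquad
{\rm(c2)}\ \ M_*\ne0,\ \ K<K_*+p\min\{1,d\}.
\]
\end{itemize}
Then there are finitely many functions $\Phi_{\nu,k}\in L^1\cap L^\infty$, with $\nu\in\Lambda\cap(0,K]$ and $k\in\N_0$, such that
\begin{gather}
u(x,t)=M_*G(x,t+1)+\sum_{\nu,k}(1+t)^{-\frac{N+\nu}d}\Big(\frac{\log(1+t)}d\Big)^k\Phi_{\nu,k}\Big(\frac x{(1+t)^{1/d}}\Big)+R(x,t),\label{exp}\\
\cN_t(R(t))=o(t^{-K/d})\qquad\text{as }t\to\infty .\label{rem}
\end{gather}
Here $q\in[1,\infty]$ and $\ell\in[0,K]$, with $\ell<d$ if $a$ is not a polynomial.
\end{theorem}

For $a=|\xi|^\theta$ with $0<\theta\le2$, every nontrivial nonnegative solution satisfies (b) or (c1); see Section 6. One might hope that the exponents generated by $1$, $d$ and $\sigma$ suffice, and that every solution satisfying \eqref{decay} has a complete expansion. Both hopes are false.

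\begin{theorem}\label{T4}
{\rm(i)} Let $a=|\xi|^\theta$, $0<\theta<2$, $\sigma>\theta(p+1)$, $p\notin\N$, $K_*\notin\N_0+\theta\N_0$ and $K\ge K_*$. Then $\Phi_{K_*,0}\ne0$ for every nontrivial nonnegative solution in Theorem~{\rm\ref{T3}}.

{\rm(ii)} Let $N=1$. In each case below there is a solution of \eqref{eq} and \eqref{decay}, with bounded and compactly supported data, for which \eqref{exp}--\eqref{rem} fails for every finite choice of real exponents $\nu$, integers $k\ge0$ and profiles in $L^1\cap L^\infty$:
\begin{enumerate}
\item[\rm(1)] $a=\xi^2$, $F=|u|^{p-1}u$, $3<p\notin\N$, $M_*=0$, $K=3p-1$;
\item[\rm(2)] $a=|\xi|^\theta$, $1<\theta<2$, $F=|u|^p$, $p>\frac{\theta+2}{\theta-1}$, $2p\notin\N$, $M_*>0$, $K>K_*+2p+1$;
\item[\rm(3)] $a=\xi^4$, $F=|u|^p$, $6<p\notin\N$, $M_*\ne0$, $K=2p-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) In Theorem~\ref{T4}(i) we have $N>\theta$, so $K_*\notin\N_0+\theta\N_0+\sigma\N_0$ for all but countably many $p$. A new kind of term thus appears exactly where $F(u(t))$ ceases to have $K$ moments.

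(ii) Condition ({\bf G}) amounts to the hypothesis of \cite{IKK} imposed on derivatives of all orders. It holds for all the equations treated there. We do not treat kernels whose derivative bounds hold only up to a finite order. Nor do we determine the exact order at which the expansion breaks down when (a)--(c) fail.

(iii) For $a=|\xi|^\theta$, Theorem~\ref{T1} is essentially contained in \cite{IKM,IK22}, and our proof follows \cite{IKM}. The recursion in Theorem~\ref{T2} is that of \cite{IK12,IKK}, except that the number of moments grows with $n$. The spectral splitting in similarity variables comes from \cite{W,GW}, and for polynomial $a$ case (a) is close to what that method gives. Far field expansions for fractional diffusion were studied in \cite{BK}. The main new step here is to adjoin the far field to the phase space, and to expand the nonlinearity there although it is not smooth at $u=0$.
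\end{remark}

Section 2 sets up the function spaces. Theorems~\ref{T1} and \ref{T2} are proved in Sections 3 and 4, and Theorem~\ref{T3} in Section 5. Section 6 deals with the three model equations and contains the proof of Theorem~\ref{T4}.

\section{Preliminaries}
Time integrals are taken pointwise in $x$ and estimated by Minkowski's inequality. We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. In Sections 3 and 4 the value of $\omega>0$ in $\Gamma$ plays no role.

Let $\mathcal H_\nu$ consist of the finite sums $\sum_k|x|^\nu(\log|x|)^k\Omega_k(x/|x|)$ with $\Omega_k$ smooth. Below, $\nu$ runs through a subset of $[0,\infty)$ with finitely many points in each bounded interval.
\begin{itemize}
\item A function $f$ has an \emph{expansion at infinity}, with terms $h_\nu\in\mathcal H_{-N-\nu}$ of \emph{order} $\nu$, if $|x|^{|\alpha|}\partial^\alpha(f-\sum_{\nu\le k}h_\nu)=O(|x|^{-N-k})$ as $|x|\to\infty$ for all $k$ and $\alpha$.
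\item An \emph{expansion at the origin} is defined in the same way, with $h_\nu\in\mathcal H_\nu$ and remainders $O(|\xi|^k)$ as $\xi\to0$.
\item A function of $\xi$ is \emph{regular} if it is bounded, smooth for $\xi\ne0$, and rapidly decreasing at infinity with all its derivatives.
\end{itemize}
The next lemma is classical.

\begin{lemma}\label{L21}
Let $\Gamma_0\subset(0,\infty)$ have finitely many points in each bounded interval. Then $f$ is smooth and has an expansion at infinity with orders in $\Gamma_0$ if and only if $\hat f$ is regular and has an expansion at the origin whose terms of order not in $\Gamma_0$ are polynomials.
\end{lemma}
\begin{proof}
For $0<k\notin\N$, dyadic decomposition in $x$ and in $\xi$ shows that the following are equivalent:
\begin{itemize}
\item[(A)] $|\partial^\alpha f|\le C_\alpha\jp x^{-N-k-|\alpha|}$ for all $\alpha$;
\item[(B)] $\hat f$ is regular and, for some polynomial $Q$, $|\xi|^{|\alpha|}\partial^\alpha(\hat f-Q)=O(|\xi|^k)$ at the origin for all $\alpha$.
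\end{itemize}
The implication from (B) to (A) holds for $k\in\N$ too. Taking $k$ small, we may assume that $f$ is smooth and $\hat f$ is regular. For $k\notin\N\cup\Gamma_0$, put
\[
f_{k,n}:=\prod_{\nu\in\Gamma_0,\,\nu<k}(x\cdot\nabla+N+\nu)^nf,\qquad\text{so that}\qquad
\hat f_{k,n}=\prod_{\nu\in\Gamma_0,\,\nu<k}(\nu-\xi\cdot\nabla)^n\hat f .
\]
Integrate these Euler equations along rays. The first property in the lemma then means that, for every such $k$, some $f_{k,n}$ satisfies (A). The second means the same with (B).
\end{proof}

Since $e^{-a}$ satisfies (B) with $k=d$,
\begin{equation}\label{Gbd}
|\partial^\alpha G_1(x)|\le C_\alpha\jp x^{-N-d-|\alpha|}.
\end{equation}
Let $\cP'$ be the space of real smooth functions having an expansion at infinity with orders in $\Gamma\setminus\{d\}$, and put $\cP:=\R G_1+\cP'$. If $a$ is a polynomial, $\cP$ is the Schwartz class. For $\nu\in\N_0\cup\Gamma$, let $\cV_\nu$ consist of the functions $h$ with $h(-\xi)=\overline{h(\xi)}$ such that
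\begin{itemize}
\item $h$ is a homogeneous polynomial of degree $\nu$, if $\nu\notin\Gamma$;
\item $h$ is a real multiple of $a$ plus such a polynomial (if $d\in\N$), if $\nu=d\in\Gamma$;
\item $h\in\mathcal H_\nu$, if $\nu\in\Gamma\setminus\{d\}$.
\end{itemize}
By Lemma~\ref{L21}, $f\in\cP$ if and only if $\hat f$ is regular and has an expansion at the origin with terms in the spaces $\cV_\nu$. Since $a\cV_\nu\subset\cV_{\nu+d}$, multiplication by $e^{\pm a}$ preserves such expansions. Hence
\[
\cE_\nu:=\{f:\ e^a\hat f\in\cV_\nu\}\subset\cP .
\]

Put $D_rf(y):=r^Nf(ry)$. The similarity variables are
\[
\tau:=d^{-1}\log(1+t),\qquad v(\tau):=D_{e^\tau}u(t).
\]
In these variables $S(t)$ becomes the semigroup
\begin{equation}\label{T}
T(\tau)f:=D_{e^\tau}S(e^{d\tau}-1)f=G(1-e^{-d\tau})*D_{e^\tau}f,\qquad
\widehat{T(\tau)f}(\xi)=e^{-a(\xi)}(e^a\hat f)(e^{-\tau}\xi).
\end{equation}
Thus each finite dimensional subspace of $\cE_\nu$ lies in a finite dimensional invariant one. There $T(\tau)$ is a group of the form $e^{-\nu\tau}Q_\nu(\tau)$, with $Q_\nu$ a polynomial. Moreover $\cE_0=\R G_1$ and $Q_0=1$.

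Let $Y_k:=L^1_k\cap L^\infty$. Let $Z_k$ be the subspace of $Y_k$ on which $M_\alpha$ vanishes for all $|\alpha|\le k$, and put $X_k:=Y_k+\cP$.

\begin{lemma}\label{L22}
For $k\ge0$ we have $X_k=Z_k\oplus\bigoplus_{\nu\le k}\cE_\nu$. Let $P_k$ be the projection onto $Z_k$ and $\Pi_k:=1-P_k$. For $f\in Y_k$,
\begin{equation}\label{Pi}
\Pi_kf=\sum_{|\alpha|+md\le k}M_\alpha(f)g_{\alpha,m}(0).
\end{equation}
With this formula, $P_k$ is bounded on $Y_k$ and on $L^1_k$, and $M_\alpha(P_kf)=0$ for $f\in L^1_k$ and $|\alpha|\le k$.
\end{lemma}
\begin{proof}
A function $f\in L^1_k$ has vanishing moments up to order $k$ if and only if $\hat f=o(|\xi|^k)$. Hence the sum is direct. For $f\in\cP$, define $\Pi_kf$ by letting $e^a\widehat{\Pi_kf}$ be the sum of the terms of order at most $k$ in the expansion of $e^a\hat f$. Then $f-\Pi_kf$ satisfies (B) with $Q=0$ and an exponent larger than $k$, so it lies in $Z_k$. For $f\in C_c^\infty$ this definition gives \eqref{Pi}, because $\hat g_{\alpha,m}(\xi,0)=(-i\xi)^\alpha a^me^{-a}/(\alpha!m!)$. For general $f\in L^1_k$, subtract the function with the same moments from a fixed finite dimensional subspace of $C_c^\infty$.
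\end{proof}

We put $\|f\|_{X_k}:=\|P_kf\|_{Y_k}+\|\Pi_kf\|_1$ and adopt the following convention. \emph{Whenever a family of functions is estimated in $X_k$, it is part of the statement that their $\Pi_k$-components lie in one finite dimensional space.} Thus a family is $O(\eta)$ in $X_k$ exactly when it has the form $\phi+r$, with $\phi$ in a finite dimensional subspace of $\cP$ and $\|\phi\|_1+\|r\|_{Y_k}=O(\eta)$. It is then $O(\eta)$ in $Y_\ell$ for $\ell\le k$, provided that $\ell<d$ or $a$ is a polynomial.

\section{Proof of Theorem \ref{T1}}
\begin{proposition}\label{P31}
Let $K\ge0$, $j\in\N_0$, and let $f\in L^1_K$ have vanishing moments up to order $K$. Then
\begin{equation}\label{key}
\|D_{t^{1/d}}\nabla^jS(t)f\|_{Y_K}\le Ct^{-\frac{K+j}d}\int|z|^K\min\{1,t^{-\frac1d}|z|\}^{[K]+1-K}|f(z)|\,dz,\qquad t>0 .
\end{equation}
Moreover $T(\tau)Z_K\subset Z_K$, and for $f\in Z_K$
\begin{equation}\label{TZ}
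\|T(\tau)f\|_{Y_K}\le Ce^{-K\tau}\|f\|_{Y_K},\qquad \lim_{\tau\to\infty}e^{K\tau}\|T(\tau)f\|_{Y_K}=0 .
\end{equation}
\end{proposition}
\begin{proof}
By scaling it suffices to prove \eqref{key} for $t=1$. Let $B:=\nabla^jG_1$ and $n:=[K]+1$. Then $B*f=\int\mathcal K(\cdot,z)f(z)\,dz$, where
\[
\mathcal K(x,z):=B(x-z)-\sum_{|\alpha|\le K}\frac{(-z)^\alpha}{\alpha!}\partial^\alpha B(x).
\]
If $|z|\le1$ or $|x|\ge2|z|$, Taylor's formula and \eqref{Gbd} give $|\mathcal K|\le C|z|^n\jp x^{-N-d-n}$. Hence $\|\mathcal K(\cdot,z)\|_{Y_K}\le C|z|^n$ for $|z|\le1$. For $|z|\ge1$ we have $\|\mathcal K(\cdot,z)\|_\infty\le C|z|^K$ and
\[
|||\mathcal K(\cdot,z)|||_K\le C|z|^n\int_{|x|\ge2|z|}\jp x^{K-N-d-n}dx+C|z|^K\sum_{|\alpha|\le K}|||\partial^\alpha B|||_{|\alpha|}\le C|z|^K .
\]
This proves \eqref{key}. Together with dominated convergence it gives \eqref{TZ} for $\tau\ge1$. For $\tau\le1$, use Young's inequality and the consequence
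\begin{equation}\label{hom}
\int|x|^K|\nabla^jS(t)f|\,dx\le Ct^{-j/d}|||f|||_K
\end{equation}
of \eqref{key}. The moments of $T(\tau)f$ vanish because its Fourier transform is $o(|\xi|^K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $r=(1+s)^{1/d}$ put $P_K(s):=D_r^{-1}P_KD_r$. By \eqref{Pi},
\[
P_K(s)f=f-\sum_{|\alpha|+md\le K}(1+s)^mM_\alpha(f)g_{\alpha,m}(s).
\]
Since $S(t-s)g_{\alpha,m}(s)=g_{\alpha,m}(t)$, we have
\[
w(t)=S(t)P_K\varphi,\qquad R(t)=\int_0^tS(t-s)h(s)\,ds,\qquad h(s):=P_K(s)f(s).
\]
Lemma~\ref{L22} and scaling give $E_{K,q}[h]\le CE_{K,q}[f]$. We claim that
\begin{equation}\label{Nt}
\cN_t(\nabla^jS(t-s)h(s))\le C(t-s)^{-j/d}(1+t)^{-K/d}E_{K,q}[h](s),\qquad 0<s<t .
\end{equation}
If $t\ge1$ and $s\le t/2$, this follows from \eqref{key}. Otherwise $1+s\asymp1+t$. For the $L^q$ norm we then use Young's inequality, from $L^q$ if $s\ge t/2$ and from $L^1$ if $s<t/2$. For the weighted norm we use \eqref{hom} and
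$(1+t)^{-\ell/d}\jp x^\ell\le C+C(1+t)^{-K/d}|x|^K$. This proves \eqref{Nt}.

For fixed $s$, the left-hand side of \eqref{Nt} is $o(t^{-(K+j)/d})$ by \eqref{key}. The same arguments with $s=0$ and $P_K\varphi$ in place of $h(s)$ prove (i). For (ii), use dominated convergence on $(0,t_0)$ and \eqref{Nt} on $(t_0,t)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
In similarity variables \eqref{eq} reads
\begin{equation}\label{eqv}
v(\tau)=T(\tau)\varphi+\int_0^\tau T(\tau-s)H(v(s))\,ds,
\end{equation}
where $H(v)(y,\tau):=d\,e^{(N+d)\tau}F(e^\tau y,e^{d\tau}-1,e^{-N\tau}v)$. We have $H(0)=0$ and
\[
|H(v_1)-H(v_2)|\le Ce^{-\sigma\tau}\max\{|v_1|,|v_2|\}^{p-1}|v_1-v_2| .
\]
By \eqref{decay}, $v$ is bounded. Fix $q_0\in[1,\infty)$ with $\beta:=N/(dq_0)<1/p$, and put
\[
k_0:=\min\{K,d/2\},\quad \kappa:=k_0/q_0,\quad \delta:=(p-1)\kappa,\quad k_n:=\min\{K,k_0+n\delta\},\quad \rho(\tau):=1+\tau^{-(p-1)\beta}.
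\]
Then $k_n=K$ for large $n$, and $\rho$ is locally integrable. We call $w$ \emph{localized} if
\[
\|w(\tau)\|_{Y_{k_0}}\le C,\qquad \|\jp y^\kappa w(\tau)\|_\infty\le C(1+\tau^{-\beta}),\qquad\tau>0 .
\]
For localized $w_1,w_2$ and any $k\ge0$, the Lipschitz bound yields a gain of weight:
\begin{equation}\label{gain}
\|H(w_1)-H(w_2)\|_{Y_{k+\delta}}\le Ce^{-\sigma\tau}\rho(\tau)\|w_1-w_2\|_{Y_k}.
\end{equation}

\begin{lemma}\label{L41}
If $\psi\in Y_{k_0}$ and $\|h(s)\|_{Y_{k_0}}\le Ce^{-\sigma s}\rho(s)$, then $T(\tau)\psi+\int_0^\tau T(\tau-s)h(s)\,ds$ is localized. The solution $v$ is localized.
\end{lemma}
\begin{proof}
By \eqref{Gbd}, \eqref{T}, $k_0<d$ and $\jp y\le\jp{y-z}\jp z$, the operators $T(\tau)$ are uniformly bounded on $L^1_{k_0}$ and on $Y_{k_0}$. Furthermore,
\[
\|\jp y^\kappa T(\tau)f\|_\infty\le C(1+\tau^{-\beta})\|f\|_{Y_{k_0}} .
\]
For $\tau\le1$ this follows from H\"older's inequality and $\|\jp y^\kappa f\|_{q_0}\le\|f\|_{Y_{k_0}}$. For $\tau\ge1$ it follows from the boundedness of $\jp y^\kappa G_1$. Since $p\beta<1$, the first assertion follows.

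Next write $H(v)=bv$ with $|b|\le Ce^{-\sigma\tau}$, and regard \eqref{eqv} as a linear equation. Its only bounded solution is the Neumann series, which converges in $L^1_{k_0}$ uniformly in $\tau$. So $v$ is bounded in $Y_{k_0}$, and the first assertion applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $V_n$ be $U_n$ in similarity variables, and put $h_n:=H(v)-H(V_{n-1})$. By \eqref{Pi}, the definition of $U_n$ means that
\begin{align*}
V_n&=T(\tau)\Pi_{k_n}\varphi+\int_0^\tau T(\tau-s)\big[H(V_{n-1})+\Pi_{k_n}h_n\big]\,ds,\\
v-V_n&=T(\tau)P_{k_n}\varphi+\int_0^\tau T(\tau-s)P_{k_n}h_n\,ds .
\end{align*}
Suppose that $V_{n-1}$ is localized and that $v-V_{n-1}$ is bounded in $Y_{k_{n-1}}$. This is true for $n=1$. By \eqref{gain}, $\|h_n\|_{Y_{k_n}}\le Ce^{-\sigma s}\rho(s)$. So $V_n$ is well defined, it is localized by Lemma~\ref{L41}, and $v-V_n$ is bounded in $Y_{k_n}$ by \eqref{TZ}. Hence these properties hold for all $n$.

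Now let $k_{n-1}=K$ and $\|v-V_{n-1}\|_{Y_K}\le Ce^{-\mu\tau}$ for some $\mu\ge0$. Then $\|h_n\|_{Y_K}\le C\rho(s)e^{-(\mu+\sigma)s}$. If $\mu+\sigma\le K$, \eqref{TZ} gives $\|v-V_n\|_{Y_K}\le Ce^{-(\mu+\sigma/2)\tau}$. If $\mu+\sigma>K$, \eqref{TZ} and dominated convergence give $\|v-V_n\|_{Y_K}=o(e^{-K\tau})$. The second case occurs after finitely many steps and then persists. Returning to $(x,t)$ completes the proof.
\end{proof}

\section{Integral equation with power nonlinearity}
In this section we prove Theorem~\ref{T3}. Now $H(v)=d\,e^{-\sigma\tau}F(v)$. We first fix a class $\cG$ of profiles. In cases (a) and (c), let $\cG:=\cP$. In case (b), let $\cG$ consist of the continuous $\Phi$ such that $|\Phi|\le C_\epsilon G_1^{1-\epsilon}$ for every $\epsilon>0$. In all cases $\cE_\nu\subset\cG\subset X_K$, so $P_K\cG\subset\cG$. A \emph{$\Lambda$-sum} is a finite sum of terms $e^{-\nu\tau}\tau^k\Phi$ with $\nu\in\Lambda$, $k\in\N_0$ and $\Phi\in\cG$.

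\begin{lemma}\label{L51}
Let $\Psi\in\cG\cap Z_K$, $0\le\nu\le K$ and $j\in\N_0$. Then $\|T(s)\Psi\|_{Y_K}\le Ce^{-K's}$ for some $K'>K$, and $\Phi:=\int_0^\infty e^{\nu s}s^jT(s)\Psi\,ds$ belongs to $\cG$.
\end{lemma}
\begin{proof}
We have $\Psi\in Z_{K'}$ for $K'$ slightly larger than $K$, so the bound follows from \eqref{TZ}.

Let $\cG=\cP$. By \eqref{T}, $e^a\hat\Phi=\int_0^\infty e^{\nu s}s^j(e^a\hat\Psi)(e^{-s}\xi)\,ds$. The expansion of $e^a\hat\Psi$ at the origin has only terms in $\cV_\mu$ with $\mu>K$. The integral maps each such $\cV_\mu$ into itself and preserves the remainder estimates. Furthermore, for all $\alpha$ and $n$,
\[
|\xi|^{|\alpha|}\big|\partial^\alpha\widehat{T(s)\Psi}(\xi)\big|\le Ce^{-c(1-e^{-ds})|\xi|^d}(e^{-s}|\xi|)^{K'}\jp{e^{-s}\xi}^{-n}.
\]
Using the last factor for $s\le1$ and the first for $s\ge1$, we see that $\hat\Phi$ is regular. Hence $\Phi\in\cP$.

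In case (b), let $0<\epsilon<1$ and $k>K/\epsilon$. The function $\Pi_k\Psi$ is a combination of Hermite functions of orders larger than $K$, so its contribution lies in $\cG$. Next, $G_1^{1-\epsilon}$ is a multiple of $G(r)$ with $r=1/(1-\epsilon)$, and $T(s)G(r)=G(1+(r-1)e^{-2s})\le CG(r)$. By \eqref{TZ},
\[
|T(s)P_k\Psi|\le C\min\{G_1^{1-\epsilon},e^{-ks}\}\le Ce^{-\epsilon ks}G_1^{(1-\epsilon)^2}.
\]
Thus $|\Phi|\le C_\epsilon G_1^{(1-\epsilon)^2}$ for every $\epsilon$.
\end{proof}

\begin{lemma}\label{L52}
Let $0\le\mu\le K$, $\psi\in X_K$ and $h=W_0+h_1$. Assume that $W_0$ is a $\Lambda$-sum with positive exponents and that $\int_0^\infty e^{\mu's}\|h_1(s)\|_{X_K}ds<\infty$ for some $\mu'>\mu$. Then
\[
T(\tau)\psi+\int_0^\tau T(\tau-s)h(s)\,ds=cG_1+W(\tau)+o(e^{-\mu\tau})\quad\text{in }X_K,
\]
where $c\in\R$ and $W$ is a $\Lambda$-sum with exponents in $(0,\mu]$. If $W_0=0$, then $cG_1+W=T(\tau)\phi$ for some $\phi\in\bigoplus_{\nu\le\mu}\cE_\nu$.
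\end{lemma}
\begin{proof}
We may assume that $(\mu,\mu']\cap\Lambda=\emptyset$ and that the exponents of $W_0$ are at most $\mu$. We treat the components of Lemma~\ref{L22} separately.

First consider $\psi$ and $h_1$. In $Z_K$ they contribute $o(e^{-\mu\tau})$, by \eqref{TZ} and dominated convergence. In $\cE_\nu$ with $\nu>\mu$ they contribute $O(e^{-\mu'\tau})$. In $\cE_\nu$ with $\nu\le\mu$ they contribute
\[
T(\tau)\Big[\psi+\int_0^\infty T(-s)h_1(s)\,ds\Big]-\int_\tau^\infty T(\tau-s)h_1(s)\,ds,
\]
and the last integral is $O(e^{-\mu'\tau})$.

Next consider a term $e^{-\nu s}s^k\Psi$ of $W_0$. If $\Psi\in\cE_{\nu'}$, explicit integration gives a $\Lambda$-sum with exponents $\nu$ and $\nu'$. No power of $\tau$ accompanies the exponent $0$, since $\nu>0$ and $Q_0=1$. If $\Psi\in\cG\cap Z_K$, the contribution is
\[
e^{-\nu\tau}\int_0^\tau(\tau-s)^ke^{\nu s}T(s)\Psi\,ds .
\]
By Lemma~\ref{L51}, extending the integral to $(0,\infty)$ costs $o(e^{-K\tau})$ and produces a $\Lambda$-sum.
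\end{proof}

We turn to the nonlinearity. Put $F_J(b,z):=\sum_{j<J}F^{(j)}(b)z^j/j!$. For every integer $J>p$,
\begin{equation}\label{tay}
|F(b+z)-F_J(b,z)|\le C|b|^{p-J}|z|^J,\qquad b\ne0,\ z\in\R .
\end{equation}
This is Taylor's formula if $|z|\le|b|/2$, and a termwise bound otherwise. For $J=\lceil p\rceil$, the H\"older continuity of $F^{(J-1)}$ bounds the same difference by $C|z|^p$, for all $b$.

Let $\phi$ range over a finite dimensional subspace of $\cP$. In case (a), $\phi\mapsto F(\phi)$ is a polynomial map into a finite dimensional subspace of $\cP'$. In case (c), write $\phi=cG_1+\psi$ with $\psi\in\cP'$. Since $\omega>d$, we have $|\psi|\le C\|\psi\|_1G_1\jp y^{-\epsilon}$ for any $\epsilon<\min\{1,d\}$. The leading term of $G_1$ at infinity is positive and homogeneous, and $\Gamma-d$ is closed under addition. Hence
\begin{equation}\label{FJ}
F_J(cG_1,\psi)=\sum_{j<J}\frac{F^{(j)}(c)}{j!}\,G_1^p\Big(\frac\psi{G_1}\Big)^j
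\end{equation}
lies in a finite dimensional subspace of $\cP'$. Its term $j=0$ starts at order $K_*$, and the others start at higher orders. By \eqref{tay}, for any $k$ and all large $J$,
\begin{equation}\label{FJrem}
\|F(\phi)-F_J(cG_1,\psi)\|_{Y_k}\le C|c|^{p-J}\|\psi\|_1^J .
\end{equation}
If $k<K_*+p\min\{1,d\}$ and $J=\lceil p\rceil$, the same norm is at most $C\|\psi\|_1^p$.

\begin{lemma}\label{L53}
Under the assumptions of Theorem~{\rm\ref{T3}}, $\|v(\tau)\|_{X_K}\le C$ and $\|F(v(\tau))\|_{X_K}\le C\rho(\tau)$.
\end{lemma}
\begin{proof}
We show by induction that, for $k=k_0,k_1,\dots$,
\begin{equation}\label{ind}
v=\phi+r,\qquad \|\phi(\tau)\|_1\le C\min\{\tau,1\},\qquad \|r(\tau)\|_{Y_k}\le C,
\end{equation}
with $\phi$ in a finite dimensional subspace of $\cP$. If $k<d$ or $a$ is a polynomial, then $\cP\subset Y_k$, and we can and do take $\phi=0$. Lemma~\ref{L41} gives \eqref{ind} for $k=k_0$.

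Assume \eqref{ind} for $k=k_n$. We claim that $F(\phi)$ is bounded in $X_K$. By the preceding discussion, only case (c1) with $k\ge d$ needs proof. Write $\phi=c(\tau)G_1+\psi$. Then $\hat v(\xi,\tau)$ equals a polynomial plus $-c(\tau)a(\xi)+o(|\xi|^d)$. On the other hand, $v$ is bounded in $Y_\ell$ for $\ell<d$, so $\|F(v)\|_{Y_d}\le C\rho$ by \eqref{gain}. For $f\in L^1_d$, the function $e^{-ta}\hat f$ equals a polynomial plus $-tM_0(f)a+o(|\xi|^d)$. Thus \eqref{eq} gives
\begin{equation}\label{c}
(1+t)c(\tau)=tM_0(\varphi)+\int_0^t(t-s)M_0(F(u(s)))\,ds=\int_0^tM(s)\,ds .
\end{equation}
By (c1), $|c(\tau)|\ge C^{-1}\min\{\tau,1\}$, so $\|\psi\|_1\le C|c|\le C$. The claim follows from \eqref{FJ} and \eqref{FJrem}.

By \eqref{gain}, $\|F(v)-F(\phi)\|_{Y_{k_{n+1}}}\le C\rho$. Let $P$ and $\Pi$ be the projections for $k_{n+1}$. For $f\in Y_{k_{n+1}}$,
\begin{equation}\label{split}
T(\tau)f=(T(\tau)-1)\Pi f+\big[\Pi f+T(\tau)Pf\big].
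\end{equation}
The first term lies in a finite dimensional subspace of $\cP$ and has norm at most $C\min\{\tau,1\}\|f\|_{Y_{k_{n+1}}}$. The bracket is bounded in $Y_{k_{n+1}}$ by $C\|f\|_{Y_{k_{n+1}}}$. In \eqref{eqv}, apply \eqref{split} to $\varphi$ and to $H(v)-H(\phi)$. The remaining term $\int_0^\tau T(\tau-s)H(\phi)\,ds$ is $O(\min\{\tau,1\})$ in $X_K$. This proves \eqref{ind} for $k_{n+1}$. Since $k_n=K$ for large $n$, both assertions follow.
\end{proof}

\begin{lemma}\label{L54}
Assume {\rm(a)}, or {\rm(b)}, or the bound on $G_1$ in {\rm(c)} together with $M_*\ne0$. Let $\mu>0$, and let $v=M_*G_1+W+O(e^{-\mu\tau})$ in $X_k$, where $W$ is a $\Lambda$-sum with positive exponents. Then $F(v)=W_1+O(e^{-\mu\tau})$ in $X_{k+\delta}$ as $\tau\to\infty$, for some $\Lambda$-sum $W_1$.
\end{lemma}
\begin{proof}
Write $v=\phi+r$ and $\phi=M_*G_1+W+\phi_1$, where $\phi_1$ lies in a finite dimensional subspace of $\cP$ and $\|\phi_1\|_1+\|r\|_{Y_k}=O(e^{-\mu\tau})$. In case (b) take $\phi_1=0$. By \eqref{gain} it suffices to expand $F(\phi)$. In case (a) we simply multiply out.

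In case (c), $\phi=cG_1+\psi$ with $(c,\psi)=(M_*,0)+O(e^{-\eta\tau})$ for some $\eta>0$. For large $J$, \eqref{FJrem} allows us to replace $F(\phi)$ by \eqref{FJ}. Near $(M_*,0)$, \eqref{FJ} is a smooth map between finite dimensional spaces. We may therefore drop $\phi_1$ and apply Taylor's formula in $W$.

In case (b), $|W|\le C_\epsilon e^{-\eta\tau}G_1^{1-\epsilon}$ for some $\eta>0$ and every $\epsilon>0$. By \eqref{tay},
\[
|F(\phi)-F_J(M_*G_1,W)|\le C_\epsilon e^{-J\eta\tau}G_1^{p-J\epsilon}.
\]
Choose $J>\max\{p,\mu/\eta\}$ and then $\epsilon<p/J$. Finally, $F_J(M_*G_1,W)$ is a $\Lambda$-sum, because $G_1^{p-j}\Phi_1\cdots\Phi_j\in\cG$ for $\Phi_1,\dots,\Phi_j\in\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemmas~\ref{L53} and \ref{L52}, with $W_0=0$, give
\begin{equation}\label{expv}
v(\tau)=M_*G_1+\sum_{0<\nu\le\mu}\sum_ke^{-\nu\tau}\tau^k\Phi_{\nu,k}+o(e^{-\mu\tau})\quad\text{in }X_K
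\end{equation}
for $\mu=\min\{K,\sigma/2\}$. The coefficient of $G_1$ is identified by integration in $y$. Suppose that \eqref{expv} holds with $0<\mu<K$. By Lemmas~\ref{L53} and \ref{L54}, $H(v)=d\,e^{-\sigma\tau}W_1+h_1$, where $h_1$ satisfies the hypothesis of Lemma~\ref{L52} for every $\mu'<\mu+\sigma$. Hence \eqref{expv} holds with $\min\{K,\mu+\sigma/2\}$ in place of $\mu$. After finitely many steps we reach $\mu=K$, which gives \eqref{exp} and \eqref{rem}.
\end{proof}

\section{Applications}
Since $T(\tau)$ is bounded on $Y_0$, the contraction principle applied to \eqref{eqv} gives a solution satisfying \eqref{decay} whenever $\|\varphi\|_{Y_0}$ is small. If a solution is nonnegative and nontrivial, then $|M'(t)|\le C(1+t)^{-1-\sigma/d}M(t)$, so $\inf_tM(t)>0$. For $a=|\xi|^\theta$ with $0<\theta<2$, we have $G_1>0$ and $|x|^{N+\theta}G_1(x)$ tends to a positive constant \cite{BG}. Thus (b) or (c1) holds for nonnegative solutions of the heat and fractional heat equations, as stated in Section~1.

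\subsection{Semilinear parabolic equations}
Let $a=|\xi|^2$. We first find the exact size of the first term that is not a derivative of the kernel.

\begin{corollary}\label{C61}
In case {\rm(b)}, let $K\ge\sigma$. Let $R_\sigma$ be the difference between $u$ and the terms of \eqref{exp} with $\nu<\sigma$, including the leading one. As $t\to\infty$,
\[
t^{\frac N2(1-\frac1q)}\|R_\sigma(t)\|_q\asymp
\begin{cases}t^{-\sigma/2}\log t&\text{if $\sigma$ is an even integer},\\ t^{-\sigma/2}&\text{otherwise}.\end{cases}
\]
\end{corollary}
\begin{proof}
We have $H(v)=2F(M_*)e^{-\sigma\tau}G_1^p+O(e^{-(\sigma+\eta)\tau})$ in $Y_K$ for some $\eta>0$. By Lemma~\ref{L52}, up to order $\sigma$ the error term and $\varphi$ produce only terms $e^{-\nu\tau}\Phi$ with $\nu\in\N_0$ and $\Phi\in\cE_\nu$. By \eqref{T}, the contribution of the main term to $\hat v$ is
\[
2F(M_*)\|G_1\|_p^p\,e^{-|\xi|^2}\sum_{n\ge0}\frac{(1-1/p)^n|\xi|^{2n}}{n!}\int_0^\tau e^{-\sigma s-2n(\tau-s)}\,ds .
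\]
The integral equals $\tau e^{-\sigma\tau}$ if $2n=\sigma$, and $(e^{-\sigma\tau}-e^{-2n\tau})/(2n-\sigma)$ otherwise. So $\Phi_{\sigma,1}\ne0$ if $\sigma$ is even. In the other cases there is no logarithm at order $\sigma$, and $\Phi_{\sigma,0}$ has a nonzero even part.
\end{proof}

In \cite{KO2} the remainder after the integer order $m<\sigma$ is bounded by $t^{-\sigma/2}$ if $\sigma<m+1$ and by $t^{-\sigma/2}\log t$ if $\sigma=m+1$, and the optimality of these rates is left open. For real solutions of the heat equation with $M_*\ne0$, Corollary~\ref{C61} shows that they are optimal, except that the logarithm is absent when $\sigma$ is odd.

The next lemma shows that a moving zero of the solution obstructs a complete expansion.

\begin{lemma}\label{L61}
Let $N=1$, $a=\xi^d$ with $d\in\{2,4\}$, and assume \eqref{power} with $p\notin\N$. Suppose that, for some $\gamma\ge0$, the function $w:=e^{\gamma\tau}v$ converges uniformly to a smooth function with a simple zero $y_0$. Suppose also that $w(\tau)$ has a zero $y(\tau)=y_0+(b+o(1))e^{-\tau}$ with $b\ne0$. Put $\sigma':=\sigma+(p-1)\gamma$. Then no finite dimensional $E\subset L^\infty$ satisfies $\operatorname{dist}_{L^\infty}(w(\tau),E)=o(e^{-(\sigma'+p+d)\tau})$.
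\end{lemma}
\begin{proof}
We have
\[
(\partial_\tau-\mathcal A)w=d\,e^{-\sigma'\tau}F(w),\qquad \mathcal A:=-d(-\partial_y^2)^{d/2}+y\partial_y+1+\gamma .
\]
Let $n:=[p]+1$. Since $F\in C^{n-1}$ and $\|T(s)f\|_{C^{j+1}}\le Cs^{-1/d}\|f\|_{C^j}$ for $s\le1$, a bootstrap shows that $w$ is bounded in $C^n$ for large $\tau$. In particular it converges in $C^1$. Near $y_0$ we therefore have
\[
\partial_y^nF(w)=F^{(n)}(w)(\partial_yw)^n+O(1),\qquad |F^{(n)}(w)(\partial_yw)^n|\asymp|y-y(\tau)|^{p-n},
\]
and this leading term has a fixed sign for $y>y(\tau)$. Note that $-1<p-n<0$.

Suppose that $E$ exists. Fix an integer $J>2\dim E$ and $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. For small $\epsilon$ and large $\tau_*$, put $h:=\epsilon e^{-\tau_*}$ and $y_i:=y_0+be^{-\tau_*-i}$. For $1\le i,j\le J$, put
\[
\psi_i(y):=\frac1h\chi\Big(\frac{y-y_i}h\Big),\quad
\chi_j(\tau):=\frac1{\epsilon^2}\chi\Big(\frac{\tau-\tau_*-j}{\epsilon^2}\Big),\quad
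B_{ij}:=\iint\psi_i\chi_j\,\partial_y^nF(w)\,dy\,d\tau .
\]
On the support of $\chi_j$ we have $|y(\tau)-y_j|\le h/2$. Hence $|B_{jj}|\ge ch^{p-n}$, and $|B_{ij}|\le C\epsilon^{n-p}h^{p-n}$ for $i\ne j$, with $c$ and $C$ independent of $\epsilon$. Fix $\epsilon$ so small that $B$ is invertible with $\|B^{-1}\|\le Ch^{n-p}$.

On the other hand,
\[
d\,B_{ij}=\iint e^{\sigma'\tau}\chi_j\psi_i\,\partial_y^n(\partial_\tau-\mathcal A)w\,dy\,d\tau .
\]
Move all derivatives onto the test functions, and split $w=w_E+r$ by a bounded projection onto $E$. The part $w_E$ contributes a matrix of rank at most $2\dim E$. The part $r$ contributes
\[
e^{\sigma'\tau_*}h^{-n-d}\,o(e^{-(\sigma'+p+d)\tau_*})=o(h^{p-n}).
\]
For large $\tau_*$ this contradicts the bound on $B^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii), case (1)]
For odd $f\in Y_1$ we have $\Pi_1f\in\cE_1$, so $\|T(\tau)f\|_{Y_1}\le Ce^{-\tau}\|f\|_{Y_1}$. Take $\epsilon$ times an odd function in $C_c^\infty$ with nonzero first moment as initial datum. For small $\epsilon$, the contraction principle gives an odd solution $\tilde u$ with $\|\tilde v(\tau)\|_{Y_1}\le C\epsilon e^{-\tau}$. By Lemma~\ref{L52}, $e^\tau\tilde v\to-b_0G_1'$ uniformly. Here $b_0$ differs from the first moment of the datum by $O(\epsilon^p)$, so $b_0\ne0$.

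The solution $u(x,t):=\tilde u(x-1,t)$ satisfies the hypotheses of Lemma~\ref{L61} with $\gamma=1$, $y_0=0$ and $y(\tau)=e^{-\tau}$. Since $\sigma'+p+d+\gamma=3p-1$, \eqref{rem} fails for $q=\infty$.
\end{proof}

\subsection{Fractional semilinear parabolic equations}
Let $a=|\xi|^\theta$ with $0<\theta<2$.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
For $f=\phi+r\in X_K$ with $\phi\in\cP$ and $r\in Y_K$, let $\pi(f)$ be the term of order $K_*$ in the expansion of $\phi$ at infinity. This is well defined because $K\ge K_*$. The elements of $\N_0\cup\Gamma$ below $K_*$ belong to $\N_0+\theta\N_0$, while $K_*$ does not. So for $f\in\cP$ the expansion of $(e^{-ta}-1)\hat f$ has no term of order $K_*$. By Lemma~\ref{L21} and the invariance of $Z_K$, we get $\pi(S(t)f)=\pi(f)$ for all $f\in X_K$.

Put $m(t):=\int_0^tM(s)\,ds$. By \eqref{FJ}, \eqref{c} and the proof of Lemma~\ref{L53}, $\pi(F(u(s)))=\lambda m(s)^p\pi(G_1^p)$. Here $\pi(G_1^p)$ is a positive multiple of $|x|^{-N-K_*}$. Hence
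\[
e^{K_*\tau}\pi(v(\tau))=\lambda\,\pi(G_1^p)\int_0^tm^p\,ds
=\frac{\lambda\,\pi(G_1^p)}{p+1}\Big[\frac{m(t)^{p+1}}{M(t)}+\int_0^t\frac{m^{p+1}M'}{M^2}\,ds\Big].
\]
We have $M'=\lambda\|u\|_p^p=O(t^{-1-\sigma/\theta})$ and $\sigma/\theta>p+1$. So the last integral converges to a nonzero limit, and for some constant $c_0$
\[
m(t)^{p+1}/M(t)=M_*^{-1}\big(M_*(1+t)+c_0\big)^{p+1}+o(1).
\]
Since $p\notin\N$, this is a sum of positive powers of $1+t$ plus $o(1)$. The constant term of $e^{K_*\tau}\pi(v(\tau))$ is therefore nonzero. By \eqref{expv} it equals $\pi(\Phi_{K_*,0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii), case (2)]
The idea is that the far field records the behavior of $\|u(t)\|_p$ as $t\to0$, which is irregular for rough data. Put $L:=K_*+2p+1$. The condition on $p$ says that $\omega>2p+1$. Choose $k'\in(\theta+1,K_*)$ with $k'+\omega>L$. Then choose $k<L<K\le k'+\omega$ with $K-k<\min\{\delta,\sigma,\theta\}$. It suffices to treat such $K$. Below, $\epsilon$ denotes small positive exponents.

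\emph{Step 1: the data.} Let $\varphi_0$ be odd and supported in $[-1,1]$. Let it equal $1$ on $(1/2,1)$ and $\operatorname{sgn}\sin(2^{n^2}\pi x)$ on $(2^{-n-1},2^{-n})$, $n\ge1$. Then $M_1(\varphi_0)>0$. Translation by $2^{-n^2}$ shows that $\varphi_0$ lies in no Sobolev space $H^\epsilon$. Let $\varphi$ be a small positive multiple of $\varphi_0$, and put
\[
\eta(s):=\|\varphi\|_p^p-\|S(s)\varphi\|_p^p .
\]
This function is nondecreasing, and $\eta(0+)=0$. Since $p>2$ and $|\varphi|$ is constant on its support,
\[
\eta(s)\ge C^{-1}\big(\|\varphi\|_2^2-\|S(s)\varphi\|_2^2\big)\ge C^{-1}\int_{s|\xi|^\theta\ge1}|\hat\varphi|^2\,d\xi .
\]
Hence $\eta(s)$ is not $O(s^\epsilon)$ for any $\epsilon>0$. Note also that $M(t)=\int_0^t\|u\|_p^p\,ds$ is positive and increasing.

\emph{Step 2: the far field.} On bounded time intervals $|u|\le CS(t)|\varphi|\le C\jp x^{-1-\theta}$, so $F(v)$ is bounded in $Y_{k'}$. By \eqref{split}, \eqref{ind} holds there with index $k'$, and $F(v)-F(\phi)$ is bounded in $Y_{k'+\omega}\subset Y_K$. Write $\phi=c(\tau)G_1+\psi$. By \eqref{c} and $\|u(s)\|_p^p=\|\varphi\|_p^p-\eta(s)+O(s)$,
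\[
c(\tau)=c_2\tau^2-\tilde\eta(\tau)+O(\tau^3),\qquad \tilde\eta(\tau):=\int_0^t(t-s)\eta(s)\,ds,\qquad c_2>0 .
\]
Here $\tau^2\eta(\tau/2)/8\le\tilde\eta(\tau)=o(\tau^2)$.

As in \eqref{c}, the coefficient of $i\xi a(\xi)$ in $\hat u(t)$ is $\int_0^tM_1(u(s))\,ds=tM_1(\varphi)+O(t^2)$. The term $i\xi a$ corresponds to the leading term of $-G_1'$ at infinity, and all further orders exceed $\theta+1$. So $z:=\psi/G_1$ satisfies $|z|\le C\tau\jp y^{-1}$ and, for some $b_1>0$,
\[
z=\frac{b_1\tau}y\big(1+O(\tau+y^{-\epsilon})\big),\qquad y\ge1 .
\]

Let $J:=[2p]+2$, so that $2p+1<J<2p+2$, and fix a small $\tau_0>0$. Put
\[
\zeta(\tau):=\theta e^{-\sigma\tau}\big[F(\phi)-F_J(cG_1,\psi)\big]\quad(\tau\le\tau_0),\qquad \zeta(\tau):=0\quad(\tau>\tau_0).
\]
By \eqref{tay} with $J$ and with $J-1$,
\begin{equation}\label{zeta}
|\zeta|\le CG_1^p\min\{\tau^{2p-J}\jp y^{-J},\ \tau^{2p-J+1}\jp y^{1-J}\}.
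\end{equation}
As $k<L$, it follows that $\int_0^{\tau_0}\|\zeta\|_{Y_k}d\tau<\infty$. The terms of \eqref{FJ} are $O(\tau^{2p-j})$ with $j<2p+1$. Hence $H(v)-\zeta$ is integrable in $X_K$ on $(0,\tau_0)$, and $H(v)$ is integrable in $X_k$ there.

\emph{Step 3: large times.} For $\tau\ge\tau_0$, $c(\tau)$ is bounded below by \eqref{c}. So on $[\tau_0,\infty)$ the induction of Lemma~\ref{L53} works without the factor $\min\{\tau,1\}$, and Step 2 controls the integral over $(0,\tau_0)$. It shows that $v$ is bounded in $X_k$ and that $F(v)$ is bounded in $X_{k+\delta}$ for $\tau\ge\tau_0$. The proof of Theorem~\ref{T3} now gives \eqref{expv} in $X_k$ with $\mu=k$. Since $K-k<\min\{\delta,\sigma\}$, Lemmas~\ref{L54} and \ref{L52} show that
\[
v(\tau)-\int_0^{\tau_0}T(\tau-s)\zeta(s)\,ds=\text{a $\Lambda$-sum}+o(e^{-K\tau})\quad\text{in }X_K .
\]

Suppose that \eqref{exp}--\eqref{rem} holds for $q=1$ with some real exponents. Take Fourier transforms at $\xi=\pm1$ and use \eqref{T}. We find that $\int_0^{\tau_0}(e^a\hat\zeta(s))(e^s\xi)\,ds$ is, as $\xi\to0\pm$, a finite sum of terms $|\xi|^\nu(\log|\xi|)^j$ plus $o(|\xi|^K)$. Now $\hat\zeta(s)$ is a polynomial plus $O(|\xi|^k\|\zeta(s)\|_{Y_k})$, and $e^a-1=O(|\xi|^\theta)$ with $k+\theta>K$. So the factor $e^a$ can be removed, and $\hat\Xi$ has the same property, where
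\[
\Xi(y):=\int_0^{\tau_0}e^{-s}\zeta(e^{-s}y,s)\,ds .
\]
Let $0\le\chi\in C_c^\infty(1,2)$, $\chi\not\equiv0$. By Parseval's formula, $I(r):=\int\Xi(y)\chi(y/r)\,dy$ is a finite sum of terms $r^{-\nu}(\log r)^j$ plus $o(r^{-K})$ as $r\to\infty$. Since $K>L$, we conclude:
\begin{equation}\label{rate}
\text{if $r^LI(r)$ converges, then it converges at a rate $O(r^{-\epsilon})$.}
\end{equation}

\emph{Step 4: the contradiction.} For $c,z>0$,
\[
\mathcal R(c,z):=F(c+z)-F_J(c,z)=J\binom pJz^J\int_0^1(1-\vartheta)^{J-1}(c+\vartheta z)^{p-J}\,d\vartheta .
\]
Thus $\mathcal R$ has a fixed sign and is homogeneous of degree $p$, and $\partial_c|\mathcal R|<0$. Small relative errors in $c$ and $z$ cause relative errors of the same size in $\mathcal R$. By Step 2, $\Xi(y)$ has a fixed sign for large $y>0$, and for some $\gamma_1>0$
\[
|\Xi(y)|=\gamma_1y^{-1-K_*}\int_0^{\tau_0}\big|\mathcal R\big(c_2s^2-\tilde\eta(s),b_1s/y\big)\big|\big(1+O(s+y^{-\epsilon})\big)\,ds .
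\]
Replace $s$ by $s/y$, and estimate the error term as in \eqref{zeta}. This gives
\[
y^{1+L}|\Xi(y)|=\gamma_1\int_0^{\tau_0y}\big|\mathcal R\big(c_2s^2-y^2\tilde\eta(s/y),b_1s\big)\big|\,ds+O(y^{-\epsilon}).
\]
The integrand is at most $C\min\{s^{2p-J},s^{2p-J+1}\}$. So the integral tends to $\gamma_2:=\int_0^\infty|\mathcal R(c_2s^2,b_1s)|\,ds<\infty$. Use the monotonicity in $c$ for all $s$, and its strictness for $1\le s\le2$. Then the integral is at least
\[
\gamma_2+C^{-1}\eta\big(1/(2y)\big)-Cy^{2p+1-J}.
\]
Hence $r^L|I(r)|$ converges, and it exceeds its limit by at least $C^{-1}\eta(1/(4r))-Cr^{-\epsilon}$. By \eqref{rate}, $\eta(s)=O(s^\epsilon)$, contrary to Step 1.
\end{proof}

\subsection{Higher order semilinear parabolic equations}
Let $a=|\xi|^{2m}$ with $m\ge2$. For $F=\lambda u^p$ with $p\in\N$, Theorem~\ref{T3} gives the complete expansion, with $\Lambda=\N_0$. For other powers Theorem~\ref{T2} still applies to every order, but the zeros of the kernel can prevent a self-similar expansion.

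\begin{proof}[Proof of Theorem \ref{T4}(ii), case (3)]
The kernel $G_1$ satisfies $4G_1'''=yG_1$. It changes sign at some point $y_0$, because $\int y^2G_1\,dy=0$. If $G_1'(y_0)=0$, the change of sign forces $G_1''(y_0)=0$, and then $G_1\equiv0$. So $y_0$ is a simple zero.

Take small $\varphi\in C_c^\infty$ such that $M_*\ne0$. This is possible because $M_*=M_0(\varphi)+O(\|\varphi\|_{Y_0}^p)$. By Lemma~\ref{L41}, $v$ is bounded in $Y_1$. Since $\sigma=p-5>1$, Lemma~\ref{L52} gives
\[
v=M_*G_1-b_0e^{-\tau}G_1'+o(e^{-\tau})\quad\text{in }L^\infty .
\]
Translating $u$ by $x_0$ changes $b_0$ by $M_*x_0$, so we may assume that $b_0\ne0$. Then $v(\tau)$ has a zero at $y_0+(b_0/M_*+o(1))e^{-\tau}$. Lemma~\ref{L61} applies with $\gamma=0$. Since $\sigma+p+d=2p-1$, \eqref{rem} fails for $q=\infty$.
\end{proof}

\end{document}
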